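\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Wl}{W^s_{\mathrm{loc}}(F_*)}
\newcommand{\eps}{\varepsilon}

\title[Geometry of area-preserving period doubling]
{An elementary proof that bounded and unbounded geometry coexist for area-preserving period doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaidashev and Lilja stated that the period doubling Cantor set of an infinitely renormalizable area-preserving map has both bounded and unbounded geometry on sets of positive measure. We give a short elementary proof. In the coordinates of the generating function, the renormalization microscope is a nearly linear subdivision rule, and the theorem follows from two inequalities for this rule.

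The same rule shows that two quantitative clauses of the original formulation are false. We prove corrected versions, including the optimal rate at which the geometry degenerates.
\end{abstract}

\maketitle

\section{Introduction}

A unimodal map at the accumulation of period doubling has an invariant Cantor set, whose small scale structure is described by renormalization \cite{F,TC,S}. One feature of this structure is \emph{bounded geometry}: at every level of the natural dyadic cover, two sibling pieces have diameters comparable to the distance between them.

In two dimensions this can fail. For strongly dissipative H\'enon-like maps, siblings can be much closer to each other than their sizes would suggest \cite{CLM,HLM}. Such pieces are rare, in that their total measure tends to zero with the level \cite{LM}.

For area-preserving maps, Eckmann, Koch and Wittwer \cite{EKW} proved with computer assistance that period doubling renormalization has a hyperbolic fixed point $F_*$, with scalings $\lambda\approx-0.249$ and $\mu\approx0.061$. The Cantor sets of the maps in its stable manifold were constructed in \cite{GJ1} and shown to be rigid in \cite{GJM}. The subject of this paper is the main theorem of Gaidashev and Lilja \cite{GL} on the geometry of these sets.

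\medskip
\noindent{\bf Coexistence Theorem.} {\it Let $F$ belong to the stable manifold of $F_*$. At every sufficiently deep level, the cover of its Cantor set contains a family of pieces with uniformly bounded geometry, and a family whose geometry degenerates exponentially with the level. The measures of both families stay bounded away from zero.}
\medskip

The quantitative forms are Theorems A and B below. Each differs from its namesake in \cite{GL} in one clause.
\begin{itemize}
\item[1)] Theorem A of \cite{GL} asserts bounded geometry for the siblings with address $w0^m$, for \emph{every} word $w$. We prove it for all but an arbitrarily small fraction of the words. This gives the same lower bound $2^{-m-1}$ for the measure.
\item[2)] Theorem B of \cite{GL} asserts degeneration at every rate $\gamma<|\lambda|/\mu\approx4.07$. We prove it for every $\gamma<\Gamma$, where $\Gamma$ is a universal constant with $1.01<\Gamma<3$.
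\end{itemize}
Thus we do not prove those two clauses as printed. \emph{Both are false}: Theorem C shows that exceptional words exist for every $m$, and that no rate above $\Gamma$ is possible. The discrepancy comes from \cite[Lemma 4.3]{GL}. Letting the depth tend to infinity in that lemma would bound $\|DF_*^i(0)\|$ independently of $i$. However, by the fixed point equation and the twist condition, one entry of $DF_*^{2^j}(0)$ grows like $(|\lambda|/\mu)^j$.

Our proof describes a point by its own abscissa and that of its image. In these coordinates the two branches of the microscope act on a vector, up to the factor $\lambda$, by replacing one of its two components with roughly $-1/4$ times their sum. Two inequalities follow (Lemma \ref{two}). The first says that most long branches contract enough to be almost affine. The second says that every vector is, on average, contracted less than the square root of the Jacobian; it works because $\mu/|\lambda|$ is slightly less than $1/4$. Consequently a typical branch acts near the origin like a projection along nearly straight curves that are not horizontal. Siblings lying side by side then keep bounded geometry, and siblings lying one above the other lose it. We use neither the rigidity theorem nor any ergodic theorem.

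Several ingredients are borrowed. The generating function and its midpoint equation are from \cite{EKW}. That the fixed point is close to a H\'enon-like map, which explains the near linearity, was observed in \cite{GK}. The two families of pieces, and the vertically aligned points in Lemma \ref{tip}, are those of \cite{GL}. Overlapping projections are also the cause of unbounded geometry in \cite{CLM,HLM}. Our distortion estimate is an averaged form of the usual bunching argument \cite{Fa}, and small negative moments are a standard device for random matrix products \cite{BL}.

\section{Preliminaries}

We consider area-preserving twist maps $F$ that are reversible: $TFT=F^{-1}$, where $T(x,u)=(x,-u)$. Such a map has a generating function $s$, with
\begin{equation}\label{gen}
F\bigl(x,-s(y,x)\bigr)=\bigl(y,s(x,y)\bigr).
\end{equation}
We write $s_1,s_2$ for the partial derivatives of $s$. The renormalization of $F$ is
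\[
RF=\Lambda_F^{-1}\circ F\circ F\circ\Lambda_F,\qquad \Lambda_F(x,u)=(\lambda_Fx,\mu_Fu).
\]
It is generated by $\mu_F^{-1}s(z(x,y),\lambda_Fy)$, where the symmetric function $z=z_F$ solves the midpoint equation
\begin{equation}\label{mid}
s(\lambda_Fx,z)+s(\lambda_Fy,z)=0.
\end{equation}
The scale in $x$ is fixed by $s(1,0)=0$ and $z(1,0)=1$. Multiplying $s$ by a constant rescales $u$ and leaves $z$ unchanged.

We quote the following computer-assisted results. The norm of $\sum c_{ij}x^iy^j$ is $\sum|c_{ij}|\,1.75^{i+j}$.

\begin{theorem}\label{input}
The operator $R$ has a hyperbolic fixed point $F_*$, near which $R$, $\lambda_F$, $\mu_F$ and $z_F$ depend analytically on $F$ \cite{EKW,GJ2}. Moreover:
\begin{itemize}
\item[1)] \cite{EKW,GJ2} The scalings of $F_*$ satisfy $-0.2489<\lambda<-0.2488$ and $0.06110<\mu<0.06112$.
\item[2)] \cite[\S2 and \S5]{G} The generating function of $F_*$, normalized by $s(0,0)=1$, is within $0.0037$ in norm of a polynomial whose coefficients, rounded to four decimals, begin
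\begin{equation}\label{table}
\begin{aligned}
&(1-0.2430y-0.8776y^2-0.0015y^3)\\
+\,x\,&(-1.0276+0.0587y-0.0056y^2+0.0006y^3)\\
+\,x^2&(0.0294-0.0059y+0.0009y^2-0.0001y^3).
\end{aligned}
\end{equation}
Its other terms are $c_{ij}x^iy^j$ with $3\le i\le6$, $j\le3$ and $|c_{ij}|<0.002$.
\end{itemize}
\end{theorem}

Put $J=|\lambda|\mu$ and $g=\mu/|\lambda|$. By part 1),
\begin{equation}\label{numbers}
0.245<g<0.246,\qquad |\lambda|^3/J<1.02.
\end{equation}

Let $W^s(F_*)$ be the stable manifold of $F_*$. We take the local stable manifold $\Wl$ so small that all renormalizations of its elements are as close to $F_*$ as we need. They converge to $F_*$ at a uniform exponential rate. Hence a product of $j$ consecutive numbers $|\lambda_{R^iF}|$ is comparable to $|\lambda|^j$, and likewise for $\mu$. The letters $C$ and $c$, and the symbol $\asymp$, refer to positive constants that are uniform in $F\in\Wl$ and in all words and levels.

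\section{The Cantor set}

\subsection{The pieces}
Let $\psi_0^F=\Lambda_F$ and $\psi_1^F=F\circ\Lambda_F$. The branches of the renormalization microscope and the pieces of level $n$ are
\[
\Psi_w=\psi^F_{w_1}\circ\psi^{RF}_{w_2}\circ\dots\circ\psi^{R^{n-1}F}_{w_n},\qquad B^n_{wv}=\Psi_w\bigl(B_v(R^nF)\bigr),
\]
for $w\in\{0,1\}^n$ and $v\in\{0,1\}$. The collection of these pieces is denoted by $\BB^n$.

The initial pieces are those used in \cite{GL}, which come from \cite{GJ1,GJM}. The set $B_0(F)$ is a closed $T$-symmetric ellipse depending continuously on $F$, and $B_1(F)=F(B_0(F))$. The two are horizontally separated, that is, their projections to the $x$-axis are disjoint. Also, $\psi_i^F$ maps $B_0(RF)\cup B_1(RF)$ into $B_i(F)$.

By \cite[\S3]{GJM}, the pieces are nested, their diameters tend to zero uniformly, and they shrink to a Cantor set on which $F$ acts as the adding machine on addresses. The invariant measure gives each piece of level $n$ the mass $2^{-n-1}$.

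The origin $\tau$ is called the \emph{tip}. The symmetric ellipse $B_0(F_*)$ is mapped into itself by $\Lambda_{F_*}$ and $\lambda<0$, so $\tau$ is an interior point. Thus $B_0(F)$ contains a fixed disc about $\tau$ for $F\in\Wl$, and $\tau$ has address $00\dots$.

It suffices to prove our theorems for $F\in\Wl$. Indeed, any $F\in W^s(F_*)$ has $R^kF\in\Wl$ for some $k$. Its pieces of level $n\ge k$ are the images of those of $R^kF$ under $2^k$ fixed bi-Lipschitz maps, so ratios of lengths change only by a constant depending on $F$.

\subsection{The microscope in generating coordinates}
Let $H_F(x,y)=(x,-s(y,x))$. This is the point with abscissa $x$ whose image under $F$ has abscissa $y$. Consider the convex polygon
\[
Q=\{(x,y)\in[-0.26,1.02]^2:\ 0.7\le x+y\le1.1\}.
\]

\begin{lemma}\label{chart}
For $F$ near $F_*$, the map $H_F$ is a diffeomorphism from $Q$ onto a set containing a fixed disc about $\tau$, and $\psi_i^F\circ H_{RF}=H_F\circ\phi_i^F$, where
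\[
\phi_0^F(x,y)=(\lambda_Fx,\,z(x,y)),\qquad \phi_1^F(x,y)=(z(x,y),\,\lambda_Fy).
\]
Both maps embed $Q$ in its interior. The functions $\alpha=z_x/|\lambda_F|$ and $\beta=z_y/|\lambda_F|$ take values in $(0.23,0.26)$ on $Q$.
\end{lemma}

\begin{proof}
By \eqref{gen}, \eqref{mid} and the formula for the generating function of $RF$,
\[
\Lambda_FH_{RF}(x,y)=H_F(\lambda_Fx,z),\qquad FH_F(\lambda_Fx,z)=(z,s(\lambda_Fx,z))=H_F(z,\lambda_Fy).
\]
The other assertions persist under perturbation, so let $F=F_*$. By Theorem \ref{input}(2), $s_1$ does not vanish on $[-1.02,1.02]^2$, so $H_F$ is a diffeomorphism on $Q$. It sends the interior point $(0,1)$ to $\tau$.

On the rectangle $\Pi=[-0.26,0.07]\times[0.97,1.02]\subset Q$, the two partial derivatives of \eqref{table} lie in $[-0.989,-0.969]$ and $[-2.052,-1.946]$. Rounding and the omitted terms change them by less than $0.004$. So does the passage to $s$, since $k\,1.02^{k-1}\le1.75^k$ for all $k$. Therefore
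\[
0.96<-s_1<1,\qquad 1.93<-s_2<2.07\qquad\text{on }\Pi.
\]
Differentiating \eqref{mid} gives
\[
\alpha=\frac{s_1(\lambda x,z)}{s_2(\lambda x,z)+s_2(\lambda y,z)},\qquad
\beta=\frac{s_1(\lambda y,z)}{s_2(\lambda x,z)+s_2(\lambda y,z)}.
\]
On $Q$ we have $\lambda x,\lambda y\in(-0.26,0.07)$. Hence $\alpha,\beta\in(0.23,0.26)$ wherever $z\in[0.97,1.02]$.

Now follow a segment in $Q$ starting at $(1,0)$, where $z=1$. As long as $z$ stays in $[0.97,1.02]$, the mean value theorem gives
\[
\bigl|z-1-0.245|\lambda|(x+y-1)\bigr|\le0.015|\lambda|\,(|x-1|+|y|)<0.009,
\]
and so $0.972<z<1.016$. Thus these bounds hold throughout $Q$. It follows that $\phi_0$ maps $Q$ into the interior of $\Pi$, injectively because $z_y>0$. The same holds for $\phi_1$ with the coordinates exchanged.
\end{proof}

Let $\Phi_w=\phi^F_{w_1}\circ\dots\circ\phi^{R^{n-1}F}_{w_n}$, so that $\Psi_w=H_F\circ\Phi_w\circ H_{R^nF}^{-1}$. The charts $H_F$ and their inverses are uniformly bounded in $C^2$, and $\psi_i^F$ has Jacobian $\lambda_F\mu_F$. Hence
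\begin{equation}\label{jac}
|\det D\Phi_w|\asymp J^n\quad\text{on }Q.
\end{equation}
Lemma \ref{chart} gives the subdivision rule on which everything below rests:
\begin{equation}\label{rule}
D\phi_0^F\xi=\lambda_F(\xi_1,r),\qquad D\phi_1^F\xi=\lambda_F(r,\xi_2),\qquad r=-\alpha\xi_1-\beta\xi_2.
\end{equation}

\section{Expansion and contraction in the pieces}

\subsection{Two inequalities}
We write $|\cdot|$ for the Euclidean norm and $|\xi|_1=|\xi_1|+|\xi_2|$.

\begin{lemma}\label{two}
The following hold at every point of $Q$.
\begin{itemize}
\item[1)] In the maximum norm, $\|D\phi_i^F\|\le|\lambda_F|$, and $\|D(\phi_i^F\circ\phi_j^{RF})\|\le0.52\,|\lambda_F\lambda_{RF}|$ if $i\ne j$.
\item[2)] For every vector $\xi$, $\ |D\phi_0^F\xi|_1\,|D\phi_1^F\xi|_1\ge0.249\,\lambda_F^2\,|\xi|_1^2$.
\end{itemize}
\end{lemma}

\begin{proof}
1) In \eqref{rule} we have $|r|\le0.52\max(|\xi_1|,|\xi_2|)$, and two different branches in succession replace both components.

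2) Let $|\xi|_1=1$ and $d=\bigl||\xi_1|-|\xi_2|\bigr|$. Then $|r|\ge0.245d-0.015$, and the left side divided by $\lambda_F^2$ equals
\[
(|\xi_1|+|r|)(|\xi_2|+|r|)=\tfrac14(1-d^2)+|r|+r^2 .
\]
For $d\le0.062$ the first term already exceeds $0.249$. For $0.062\le d\le1$, replace $|r|$ by its positive lower bound. The result is a concave function of $d$ which exceeds $0.249$ at both endpoints.
\end{proof}

From now on, words of a given length are chosen uniformly at random, and $\E$ denotes the average. For $F=F_*$ put
\[
L_k=\min_{p\in Q,\ |\xi|_1=1}\ \E\log|D\Phi_w(p)\xi|_1,\qquad w\in\{0,1\}^k.
\]
By the chain rule $L_{k+l}\ge L_k+L_l$. We may therefore define
\[
\chi=\lim_{k\to\infty}L_k/k=\sup_kL_k/k,\qquad \Gamma=e^{2\chi}/J.
\]
Lemma \ref{two}(2) gives $2\chi\ge2L_1\ge\log(0.249\lambda^2)$. For an upper bound, cut $w$ into pairs of letters. On average half of the pairs consist of different letters, so Lemma \ref{two}(1) gives $\chi\le\log|\lambda|+\frac14\log0.52$. By \eqref{numbers},
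\begin{equation}\label{Gamma}
1.01<0.249/g\le\Gamma\le\sqrt{0.52}/g<3.
\end{equation}

\subsection{Typical branches}
Fix $F\in\Wl$, $n\ge0$, a point $p\in Q$ and a unit vector $\xi$. For $w\in\{0,1\}^n$ and $0\le j\le n$, let $\Phi^{(j)}$ be the composition of the $j$ rightmost factors of $\Phi_w$, and set
\[
A_j=D\Phi^{(j)}(p),\qquad N_j=\max_Q\|D\Phi^{(j)}\|.
\]
No constant below depends on $p$ or $\xi$.

\begin{lemma}\label{moments}
We have $\E N_j^3\le C\,(0.8J)^j$. For every $\gamma\in[1,\Gamma)$ there are $t,\rho\in(0,1)$ and $C_\gamma$ such that
\begin{equation}\label{neg}
\E\left(\frac{(\gamma J)^j}{|A_j\xi|^2}\right)^{t}\le C_\gamma\,\rho^j.
\end{equation}
\end{lemma}

\begin{proof}
Cutting into pairs, we get from Lemma \ref{two}(1)
\[
\E N_j^3\le C|\lambda|^{3j}\left(\frac{1+0.52^3}{2}\right)^{j/2}\le C\,(0.76\,|\lambda|^3)^j.
\]
The first claim now follows from \eqref{numbers}.

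For the second, choose $k$ and $\delta>0$ with $2L_k\ge k\log(\gamma J)+2\delta$. Reveal the letters of $w$ from right to left in blocks of length $k$. Let $Z$ be the increment of $\log\bigl(|A_j\xi|_1^2/(\gamma J)^j\bigr)$ across a block, so that $|Z|\le Ck$. Given the letters already revealed, the block is uniformly distributed and acts on a known vector at a known point. Since $R^iF\to F_*$ uniformly, the conditional mean of $Z$ is at least $\delta$, except for a bounded number of leftmost blocks. For small $t$ we have $e^{-tZ}\le1-tZ+t^2Z^2$, so the conditional mean of $e^{-tZ}$ is at most $1-t\delta/2$. Multiply these bounds. The exceptional blocks and an incomplete last block cost only a constant factor.
\end{proof}

\begin{proposition}\label{typical}
For every $\eps>0$ there is $K\ge1$ such that all but $\eps2^n$ words $w\in\{0,1\}^n$ satisfy
\[
\|A_n^{-1}D\Phi_w(q)-I\|\le K|q-p|\quad\text{for all }q\in Q,\qquad\text{and}\qquad\|A_n\|\le K|A_n\xi|.
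\]
\end{proposition}

\begin{proof}
Put $X=\sum_{j=0}^nN_j^3/J^j$ and $Y=\sum_{j=0}^nJ^j/|A_j\xi|^2$. Lemma \ref{moments} with $\gamma=1$ gives $\E X\le C$ and $\E Y^t\le C$. By Markov's inequality, $X$ and $Y$ are bounded in terms of $\eps$ for all but $\eps2^n$ words. It remains to bound the two quantities by means of $X$ and $Y$.

Let $\phi$ be the factor with $\Phi^{(j+1)}=\phi\circ\Phi^{(j)}$, and let $M_j=A_j^{-1}D\Phi^{(j)}(q)$. Then
\[
M_{j+1}=(I+A_{j+1}^{-1}E_jA_j)M_j,\qquad E_j=D\phi(\Phi^{(j)}q)-D\phi(\Phi^{(j)}p).
\]
Here $\|E_j\|\le CN_j|q-p|$ because $Q$ is convex, and $\|A_{j+1}^{-1}\|\le CN_j/J^j$ by \eqref{jac}. Therefore $\|M_n-I\|\le e^{CX|q-p|}-1$, which gives the first bound.

For the second, let $\xi'$ be a unit vector orthogonal to $\xi$. Write $A_j\xi'=t_jA_j\xi+\eta_j$ with $\eta_j\perp A_j\xi$. Then $t_0=0$ and $|\eta_j|=|\det A_j|/|A_j\xi|$. Applying $D\phi$, which is bounded and has bounded inverse, we find
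\[
|t_{j+1}-t_j|\le C\frac{|\eta_j|}{|A_j\xi|}\le C\frac{J^j}{|A_j\xi|^2}.
\]
Summing gives $|A_n\xi'|\le CY|A_n\xi|$. Since $Y\ge1$, we get $\|A_n\|\le CY|A_n\xi|$.
\end{proof}

\section{Bounded geometry}

We return to the coordinates $(x,u)$. Let $e=(1,0)$ and $a(w)=|D\Psi_w(\tau)e|$. The next lemma says that a typical branch is nearly a projection along curves that are not horizontal.

\begin{lemma}\label{projection}
For every $\eps>0$ there are $K$ and a disc $D$ centered at $\tau$ with the following property. For every $F\in\Wl$, every $n$, and all but $\eps2^n$ words $w\in\{0,1\}^n$, there is a smooth function $f$ on $D$ such that $f_x\ge\frac12$, $|f_u|\le K$, and, for all $p,q\in D$,
\begin{gather}
K^{-1}a(w)\,|f(p)-f(q)|\le|\Psi_w(p)-\Psi_w(q)|\le Ka(w)\,|p-q|,\label{long}\\
|\Psi_w(p)-\Psi_w(q)|\le K\frac{J^n}{a(w)}\,|p-q|\qquad\text{if }f(p)=f(q).\label{short}
\end{gather}
\end{lemma}

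\begin{proof}
Since $H_F$ is bi-Lipschitz, we may replace $\Psi_w$ by $G=\Phi_w\circ H_{R^nF}^{-1}$. Write $G=G(\tau)+Ah$, where $A=DG(\tau)$. Apply Proposition \ref{typical} to the point and direction corresponding to $\tau$ and $e$. For all but $\eps2^n$ words it gives
\[
\|Dh(q)-I\|\le K_1|q|,\qquad\|A\|\le K_1|Ae|,
\]
with $K_1\ge1$ depending only on $\eps$. Take $D$ of radius at most $1/(2K_1^2)$, so that $h$ is $2$-Lipschitz on $D$, and put
\[
f=\ell\circ h,\qquad \ell(\zeta)=\langle A\zeta,Ae\rangle/|Ae|^2.
\]
Since $\ell(e)=1$ and $\|\ell\|\le K_1$, we have $\|Df-\ell\|\le\frac12$ on $D$. This gives the bounds on $f_x$ and $f_u$.

Now $G(p)-G(q)=A\zeta$, where $\zeta=h(p)-h(q)$. Thus \eqref{long} follows from
\[
|Ae|\,|\ell(\zeta)|\le|A\zeta|\le K_1|Ae|\,|\zeta|.
\]
If $\ell(\zeta)=0$, then $A\zeta\perp Ae$, and so $|A\zeta|\,|Ae|\le|\det A|\,|\zeta|$. Together with \eqref{jac} this gives \eqref{short}.
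\end{proof}

In this section and the next we use the diagonal map
\[
\Lambda'=\Lambda_{R^nF}\circ\dots\circ\Lambda_{R^{n+m-1}F}=\operatorname{diag}(\lambda',\mu').
\]
It satisfies $|\lambda'|\asymp|\lambda|^m$ and $\mu'/|\lambda'|\asymp g^m$.

\begin{thmA}
For every $\eps>0$ there is $m$ with the following property. For each $F\in W^s(F_*)$ there is $C_F>1$ such that, for every $n$, all but $\eps2^n$ words $w\in\{0,1\}^n$ satisfy
\begin{equation}\label{bounded}
C_F^{-1}<\frac{\dist(B^{n+m}_{w0^m0},B^{n+m}_{w0^m1})}{\diam B^{n+m}_{w0^mv}}<C_F,\qquad v=0,1.
\end{equation}
In particular, with $\eps=\frac12$, the pieces of $\BB^{n+m}$ with bounded geometry have measure at least $2^{-m-1}$ for every $n$.
\end{thmA}

\begin{proof}
Let $w$ be as in Lemma \ref{projection}. The two pieces are $\Psi_w(P_v)$, where $P_v=\Lambda'B_v(R^{n+m}F)$. For large $m$ both $P_v$ lie in $D$.

A point $p\in P_0$ and a point $q\in P_1$ differ horizontally by at least $c|\lambda'|$, and vertically by at most $C\mu'$. Hence
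\[
|f(p)-f(q)|\ge\tfrac12c|\lambda'|-CK\mu'\ge\tfrac14c|\lambda'|,
\]
once $m$ is large in terms of $K$. Each $P_v$ also contains a horizontal segment of length $c|\lambda'|$, along which $f$ varies by at least $\frac12c|\lambda'|$. Finally, $\diam(P_0\cup P_1)\le C|\lambda'|$. By \eqref{long}, the distance and both diameters in \eqref{bounded} are comparable to $a(w)|\lambda'|$, with constants depending only on $\eps$.
\end{proof}

\section{Unbounded geometry}

\subsection{Two pieces, one above the other}
The points $F(\tau)$ and $TF(\tau)$ lie on one vertical line. As observed in \cite{GL}, they belong to sibling pieces.

\begin{lemma}\label{tip}
For $F\in\Wl$, the piece $B^1_{10}$ contains a disc of fixed radius about $F(\tau)$, and $B^1_{11}$ contains $TF(\tau)$.
\end{lemma}

\begin{proof}
We have $B^1_{10}=\psi_1^F(B_0(RF))$ and $\psi_1^F(\tau)=F(\tau)$, and $B_0(RF)$ contains a fixed disc about $\tau$. By reversibility $TF(\tau)=F^{-1}(\tau)$. Since $F$ acts as the adding machine, this point has address $11\dots$.
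\end{proof}

\subsection{Positive measure}

\begin{thmB}
Let $F\in W^s(F_*)$ and $1\le\gamma<\Gamma$. There is $m$ such that, for every $n$, the pieces of $\BB^{n+m}$ satisfying
\[
\diam B^{n+m}_{wv}>\gamma^{n+m}\dist(B^{n+m}_{w0},B^{n+m}_{w1})
\]
have measure at least $2^{-m}$.
\end{thmB}

\begin{proof}
Let $w\in\{0,1\}^n$ be as in Lemma \ref{projection} with $\eps=\frac14$, and write $G=R^{n+m}F$. The pieces with addresses $w0^m1v$ are $\Psi_w(P_v)$, where $P_v=\Lambda'B^1_{1v}(G)$. For large $m$ both $P_v$ lie in $D$.

Put $p_0=\Lambda'G(\tau)$ and $p_1=\Lambda'TG(\tau)$. These points are vertically aligned, so $|f(p_0)-f(p_1)|\le CK\mu'$. By Lemma \ref{tip}, $p_1\in P_1$, and $P_0$ contains the horizontal segment of half-length $c|\lambda'|$ centered at $p_0$. On this segment $f$ takes every value within $\frac12c|\lambda'|$ of $f(p_0)$. So for a large fixed $m=m_0$ there is $p\in P_0$ with $f(p)=f(p_1)$. By \eqref{short},
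\[
\dist(\Psi_wP_0,\Psi_wP_1)\le C|\lambda'|J^n/a(w).
\]
Each $P_v$ contains a horizontal segment of length $c|\lambda'|$, so \eqref{long} gives $\diam\Psi_wP_v\ge c|\lambda'|a(w)$. The ratio of diameter to distance is therefore at least $c\,a(w)^2/J^n$.

Choose $\gamma'\in(\gamma,\Gamma)$. By \eqref{neg} and Markov's inequality, the fraction of words with $a(w)^2\le(\gamma'J)^n$ tends to zero. Hence, for large $n$, at least half of all words give a pair of level $N=n+m_0+1$ with ratio greater than $\gamma^N$. These pairs have measure at least $2^{-m_0-2}$. This holds for all $N$ beyond some $N_0$, and we take $m=\max(N_0,m_0+2)$.
\end{proof}

Since $\Gamma>1$ by \eqref{Gamma}, Theorems A and B prove the Coexistence Theorem.

\section{Sharpness of the statements}

This section is not needed for the Coexistence Theorem. It shows that the two changes to the statements of \cite{GL} cannot be avoided. Recall that $\Gamma<3<|\lambda|/\mu$.

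\begin{thmC}
\leavevmode
\begin{itemize}
\item[1)] Let $F\in W^s(F_*)$ and $\gamma>\Gamma$. The measure of the pieces of $\BB^n$ with $\diam B^n_{wv}>\gamma^n\dist(B^n_{w0},B^n_{w1})$ tends to zero as $n\to\infty$.
\item[2)] For $F=F_*$ and any $m$, no constant makes \eqref{bounded} true for all words $w$.
\end{itemize}
\end{thmC}

\begin{proof}
1) First take $F=F_*$ and words of length $k$, with $p$ and the direction of $\xi$ chosen to attain $L_k$. By Proposition \ref{typical}, $N_k\le CK^2|A_k\xi|$ outside a set of probability $\eps$. In any case $N_k\le C^k|A_k\xi|$. Since $\eps$ is arbitrary, $\E\log N_k\le k\chi+o(k)$.

For general $F$, cut a word of length $n$ into blocks of a large length $k$. Use submultiplicativity, the convergence $R^iF\to F_*$, and the weak law of large numbers. For each $\delta>0$ we obtain $N_n\le e^{n(\chi+\delta)}$ with probability tending to $1$.

Each piece $B^l_{wv}$ contains $\Psi_{wv}(\tau)$, and the pieces shrink. So we can fix $l$ such that the pieces of level $l$ of every $R^nF$ lie, in generating coordinates, inside $Q$ at a definite distance from $\partial Q$. Siblings of level $n+l$ are images of two such pieces under some $\Phi_w$, $w\in\{0,1\}^n$. Their diameters are at most $CN_n$.

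Now take a segment joining the two siblings and lift it by $\Phi_w^{-1}$ as far as possible. The lift joins the first piece either to the second or to $\partial Q$, so its length is at least $c$. Since $\|(D\Phi_w)^{-1}\|\le CN_n/J^n$, the segment has length at least $cJ^n/N_n$. The ratio of diameter to distance is thus at most $CN_n^2/J^n$, and the claim follows.

2) Take the points $\tau\in B^m_{0^m0}$ and $\Psi_{0^m1}(\tau)\in B^m_{0^m1}$, in generating coordinates. By the mean value theorem on $Q$, the difference of two points is transformed by the rule \eqref{rule}, with some $\alpha,\beta\in(0.23,0.26)$ at each step. We always apply the branch that discards the component of larger modulus, and we omit the factors $\lambda$.

Call a vector \emph{mixed} if $\xi_1\xi_2\le0$. Any other vector becomes mixed after one step. Define the \emph{size} of a vector as the larger modulus of its components plus one third of the smaller. We claim that a mixed vector becomes mixed again after $k=2$ or $3$ steps, with its size multiplied by at most $0.235^{k/2}$.

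By scaling, let the components be $1$ and $-t$, with $0\le t\le1$. The first step replaces $1$ by a number $r$ with $0.23t-0.26\le r\le0.03$.

Suppose $r\le0$. The second step gives a mixed vector with moduli
\[
b\le\min(t,\,0.26-0.23t)<0.212,\qquad b'\le0.26(t+|r|)\le0.068+0.201t.
\]
Then $b+b'/3\le0.235+0.067t$ and $b'+b/3\le0.155+0.125t$. Both are at most $0.235(1+t/3)$.

Suppose $r>0$. Then $t>0.88$, and the second step replaces $-t$ by a number in $(0.19,0.26)$. The third step gives a mixed vector with moduli at most $0.03$ and $0.076$, whose size is less than $0.235^{3/2}$. This proves the claim.

We obtain arbitrarily long words $w$ for which, with $n$ the length of $w$,
\[
\dist(B^{n+m}_{w0^m0},B^{n+m}_{w0^m1})\le C|\lambda|^n\,0.235^{n/2}.
\]
Each of these pieces has area at least $cJ^{n+m}$, hence diameter at least $cJ^{m/2}|\lambda|^ng^{n/2}$. Since $g>0.235$, the ratio in \eqref{bounded} tends to zero along these words.
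\end{proof}

\begin{thebibliography}{GJM}

\bibitem[BL]{BL} P. Bougerol and J. Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, 1985.

\bibitem[CLM]{CLM} A. de Carvalho, M. Lyubich and M. Martens, Renormalization in the H\'enon family, I: universality but non-rigidity, \emph{J. Stat. Phys.} \textbf{121} (2005), 611--669.

\bibitem[EKW]{EKW} J.-P. Eckmann, H. Koch and P. Wittwer, A computer-assisted proof of universality for area-preserving maps, \emph{Mem. Amer. Math. Soc.} \textbf{47} (1984), no. 289.

\bibitem[Fa]{Fa} K. Falconer, Bounded distortion and dimension for non-conformal repellers, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{115} (1994), 315--334.

\bibitem[F]{F} M. Feigenbaum, Quantitative universality for a class of nonlinear transformations, \emph{J. Stat. Phys.} \textbf{19} (1978), 25--52.

\bibitem[G]{G} D. Gaidashev, Period doubling renormalization for area-preserving maps and mild computer assistance in contraction mapping principle, \emph{Internat. J. Bifur. Chaos} \textbf{21} (2011); cited from arXiv:1009.0625.

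\bibitem[GJ1]{GJ1} D. Gaidashev and T. Johnson, Dynamics of the universal area-preserving map associated with period doubling: stable sets, \emph{J. Mod. Dyn.} \textbf{3} (2009), 555--587.

\bibitem[GJ2]{GJ2} D. Gaidashev and T. Johnson, Spectral properties of renormalization for area-preserving maps, \emph{Discrete Contin. Dyn. Syst.} \textbf{36} (2016), 3651--3675.

\bibitem[GJM]{GJM} D. Gaidashev, T. Johnson and M. Martens, Rigidity for infinitely renormalizable area-preserving maps, \emph{Duke Math. J.} \textbf{165} (2016), 129--159.

\bibitem[GK]{GK} D. Gaidashev and H. Koch, Period doubling in area-preserving maps: an associated one-dimensional problem, \emph{Ergodic Theory Dynam. Systems} \textbf{31} (2011), 1193--1228.

\bibitem[GL]{GL} D. Gaidashev and D. Lilja, On the geometry of period doubling invariant sets for area-preserving maps, arXiv:1803.00917.

\bibitem[HLM]{HLM} P. Hazard, M. Lyubich and M. Martens, Renormalizable H\'enon-like maps and unbounded geometry, \emph{Nonlinearity} \textbf{25} (2012), 397--420.

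\bibitem[LM]{LM} M. Lyubich and M. Martens, Probabilistic universality in two-dimensional dynamics, \emph{Comm. Math. Phys.} \textbf{383} (2021), 1295--1359.

\bibitem[S]{S} D. Sullivan, Bounds, quadratic differentials, and renormalization conjectures, in \emph{AMS Centennial Publications}, Vol. II, Amer. Math. Soc., 1992, 417--466.

\bibitem[TC]{TC} C. Tresser and P. Coullet, It\'erations d'endomorphismes et groupe de renormalisation, \emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{287} (1978), 577--580.

\end{thebibliography}

\end{document}
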